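\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenfunction expansion and equivariant embedding]
{Eigenfunction expansion and equivariant embedding of CR manifolds with circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herrmann, Hsiao and Li proved that a compact strongly pseudoconvex CR manifold
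with a transversal CR $S^1$-action embeds equivariantly into some $\C^N$, with
all weights as large as one wishes. We give a short proof that uses only
integration by parts, Taylor's formula and the eigenfunction expansion of one
scalar elliptic operator. It is the same in all dimensions, does not involve
the isotropy groups, and also covers irregular Sasakian manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A compact strongly pseudoconvex CR manifold $X$ of dimension at least five has
enough CR functions to be embedded into $\C^N$, as Boutet de Monvel
\cite{BdM75} showed. In dimension three this can fail \cite{Ro65,Bu79}, but it
remains true in the presence of a transversal CR circle action, by work of
Lempert \cite{Le92}, Epstein \cite{Ep92} and Marinescu--Yeganefar \cite{MY07}.
Herrmann, Hsiao and Li \cite{HHL15} proved that the embedding can be chosen
equivariant, with an arbitrary lower bound on the weights. The purpose of this
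paper is to give an elementary proof of their theorem.

The model is the unit sphere of $\C^N$ with an action of the following kind.

\begin{definition}
The simple $S^1$-action on $\C^N$ with weights $m_1,\ldots,m_N\in\N$ is
$e^{i\theta}\circ z=(e^{im_1\theta}z_1,\ldots,e^{im_N\theta}z_N)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{HHL15}}]\label{t-main}
Let $X$ be a compact strongly pseudoconvex CR manifold with a transversal CR
locally free $S^1$-action, and let $m_0\in\N$. There are integers
$m_1,\ldots,m_N>m_0$ and a CR embedding $\Phi:X\to\C^N$ such that
\[
\Phi(e^{i\theta}\circ x)=(e^{im_1\theta}\Phi_1(x),\ldots,e^{im_N\theta}\Phi_N(x))
\qquad\text{for all }x\in X,\ \theta\in\R .
\]
\end{theorem}

We know of three routes to equivariant embeddings of this type.
\begin{enumerate}
\item \emph{Kernel asymptotics.} The proof in \cite{HHL15} expands the
Szeg\H{o} kernels of the Fourier components, by means of the Boutet de
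Monvel--Sj\"ostrand parametrix \cite{BS76} and complex stationary phase. The
expansion is not uniform near the exceptional orbits, and these need a separate
analysis. The later embedding theorems in \cite{HS20,HHMS23} also rest on kernel
asymptotics.
\item \emph{Orbifolds.} One makes $X/S^1$ a complex orbifold and applies Baily's
version \cite{Ba57} of the Kodaira embedding theorem; see Ornea--Verbitsky
\cite{OV07}.
\item \emph{Fourier truncation.} One takes an embedding from \cite{BdM75} or
\cite{Le92,MY07} and truncates its Fourier series; compare \cite{FHH18}. This is
quick to write down, but the CR functions come from the quoted theorem. Their
construction needs Kohn's subelliptic theory in dimension at least five and a
different argument in dimension three.
\end{enumerate}
The proof below constructs the CR functions from scratch. It uses no kernel
asymptotics, subelliptic estimates, Hodge theory for forms, orbifolds or earlier
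embedding theorems. It also does without the Newlander--Nirenberg theorem and
the canonical coordinates of \cite{BRT85}. The only analytic results we quote
are the textbook facts on elliptic operators stated in Section~\ref{s-facts}.
The Szeg\H{o} kernel expansions of \cite{HHL15}, which are of independent
interest, are neither used nor reproved.

We never use that the orbits are closed, except to see that the weights are
integers. What we actually prove is the following.

\begin{theorem}\label{t-flow}
Let $X$ be a compact CR manifold with a transversal CR vector field $T$ whose
Levi form is positive definite, and let $m_0\in\N$. There is a CR embedding
$\Phi:X\to\C^N$ whose components satisfy $T\Phi_j=im_j\Phi_j$ with real numbers
$m_j>m_0$.
\end{theorem}

This applies to the Reeb field of every compact Sasakian manifold, quasi-regular
or not. Equivariant embeddings in the irregular case were obtained in
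\cite{OV07,HHL17} by reduction to a circle action.

The rest of this section explains the method and fixes notation.
Section~\ref{s-eigen} contains the global estimate, and Section~\ref{s-embed}
the proofs of the two theorems.

\subsection{The idea of the proof of Theorem~\ref{t-main}}
The Kohn Laplacian $\Box_b$ on functions commutes with the generator $T$ of the
action, and $\Box_b-T^2$ is elliptic. So $L^2(X)$ has a basis of smooth joint
eigenfunctions. Integration by parts shows that all but finitely many of those
with $\Box_b$-eigenvalue at most $1$ are CR functions of weight greater than
$m_0$. Let $\mathcal H$ be the span of the CR eigenfunctions of such weights.
Parseval's identity then gives
\[
\dist_{C^1}(u,\mathcal H)\le C\big(\norm{u}_{L^2}+\norm{\ddbar_bu}_{C^{2n+1}}\big),
\qquad u\in C^\infty(X),\quad \dim X=2n-1 .
\]
The right side tends to zero along almost CR functions that peak at a point, so
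$\mathcal H$ separates points and tangent vectors. Since we peak at a point and
not along an orbit, the isotropy groups play no role.

The ingredients have the following origins. Peak functions $e^{-tw}$, with $w$
a formal CR function, are due to Boutet de Monvel \cite{BdM75}; see also
\cite{Bu79} and \cite[Chapter 12]{CS01}. The integration by parts is a scalar
form of the Bochner--Kodaira argument. Formulas of this kind were used to bound
the spectrum of $\Box_b$ in \cite{CCY12,LSW13}. Closest to our
Lemma~\ref{l-gap} is the work of Hsiao and Savale \cite[Section 5]{HS20}, who
derive a spectral gap and closed range for three-dimensional circle invariant
structures from a Lichnerowicz formula. The ellipticity of $\Box_b-T^2$ is a
standard tool for Fourier components (see e.g.\ \cite{HL15}), and
\eqref{e-hat} below is the usual formula for approximate solutions of an
involutive system (cf.\ \cite{Tr92}). The simplification comes from joining
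these through the displayed inequality. It takes the place of the regularity
theory of the Szeg\H{o} projection, and its $L^2$ term absorbs both the small
nonzero eigenvalues and the low weights.

\subsection{Set up and terminology}
Throughout, $X$ is a smooth compact manifold without boundary, of dimension
$2n-1$ with $n\ge2$. Its CR structure is a subbundle $T^{1,0}X\subset\C TX$ of
rank $n-1$ whose sections are closed under the Lie bracket and which meets
$T^{0,1}X=\ol{T^{1,0}X}$ only in zero. A smooth function is CR if all vectors in
$T^{0,1}X$ annihilate it. A CR embedding is a smooth embedding $\Phi$ into
$\C^N$ with $d\Phi(T^{1,0}X)=T^{1,0}\C^N\cap\C T\Phi(X)$.

A real vector field $T$ is \emph{transversal} and \emph{CR} if, respectively,
\[
\C TX=\C T\oplus T^{1,0}X\oplus T^{0,1}X,\qquad
[T,C^\infty(X,T^{1,0}X)]\subset C^\infty(X,T^{1,0}X).
\]
The same words apply to a circle action if they apply to its generator. Let
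$\omega_0$ be the real one-form that vanishes on $T^{1,0}X\oplus T^{0,1}X$ and
has $\omega_0(T)=-1$. As in \cite{HHL15}, the Levi form is
$\mathcal L(U,\ol V)=\frac1{2i}\omega_0([U,\ol V])$, and strong pseudoconvexity
means that it is positive definite. From now on $X$, $T$ and $m_0$ are as in
Theorem~\ref{t-flow}. The letter $C$ denotes positive constants that may change
from line to line.

\subsection{Hermitian CR geometry}
We use the metric $\langle U|V\rangle=2\mathcal L(U,\ol V)$ on $T^{1,0}X$. For
sections $U,V$ of $T^{1,0}X$ we then have
\begin{equation}\label{e-levi}
[U,\ol V]\equiv-i\langle U|V\rangle\,T\mod T^{1,0}X\oplus T^{0,1}X .
\end{equation}
Let $(\cdot|\cdot)$ and $\norm{\cdot}$ be the $L^2$ inner product and norm for
the volume form $\omega_0\wedge(d\omega_0)^{n-1}$.

Cover $X$ by finitely many open sets carrying orthonormal frames of $T^{1,0}X$.
Multiply these frames by real cut-off functions $\rho_\alpha$ with
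$\sum\rho_\alpha^2=1$, and list the resulting global sections as
$Z_1,\ldots,Z_r$. Then $V=\sum_j\langle V|Z_j\rangle Z_j$ for every
$V\in T^{1,0}X$. With $D_j=\ol Z_j$ and $g_{jk}=\langle Z_j|Z_k\rangle$, we have
\begin{equation}\label{e-frame}
\sum_jg_{jj}=n-1,\qquad \sum_jg_{jk}D_j=D_k ,
\end{equation}
and every smooth section of $T^{0,1}X$ is a combination of the $D_j$ with smooth
coefficients. Writing $D_j^*$ for the formal adjoint, put
\[
\Box_b=\sum_jD_j^*D_j,\qquad \norm{Du}^2=\sum_j\norm{D_ju}^2=(\Box_bu|u).
\]
The function $\sum_j|D_ju|^2$ is the squared length of
$\ddbar_bu=du|_{T^{0,1}X}$, so it depends only on the metric. The flow of $T$
preserves $T^{1,0}X$ and $\omega_0$, hence also the metric and the volume form.
It follows that $T^*=-T$ and $T\Box_b=\Box_bT$.

Since $D_j^*+Z_j$ is multiplication by a function, \eqref{e-levi} gives
\begin{equation}\label{e-comm}
[D_k,D_j^*]=-ig_{jk}T+R_{jk},
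\end{equation}
where $R_{jk}$ is a finite sum of operators $aD_l$, $D_l^*\circ a$ and $a$, with
various $a\in C^\infty(X)$. In particular, for $v,v'\in C^\infty(X)$,
\begin{equation}\label{e-rem}
|(R_{jk}v|v')|\le C\big(\norm{Dv}\,\norm{v'}+\norm{v}\,\norm{Dv'}
+\norm{v}\,\norm{v'}\big).
\end{equation}

\subsection{Approximate CR coordinates}
Fix $p\in X$ and an integer $K\ge2$. Choose coordinates
$x=(z,\theta)\in\C^{n-1}\times\R$ centered at $p$ such that, at the point $p$,
the $\partial/\partial z_j$ span $T^{1,0}X$ and $\partial/\partial\theta=T$.
Call a smooth function $f$ defined near $p$ \emph{almost CR} if $Lf=O(|x|^K)$
for every smooth section $L$ of $T^{0,1}X$. Polynomials in almost CR functions
are almost CR.

\begin{lemma}\label{l-local}
There are almost CR functions $\zeta_1,\ldots,\zeta_n,w$ and a constant $c>0$
such that, near $p$,
\[
(\zeta_1,\ldots,\zeta_n)=(z,\theta)+O(|x|^2),\qquad w(p)=0,\qquad
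\operatorname{Re}w\ge c|x|^2 .
\]
\end{lemma}

\begin{proof}
Near $p$ there is a frame $L_1,\ldots,L_{n-1}$ of $T^{0,1}X$ with
$L_j\ol z_k=\delta_{jk}$, and $L_j=\partial/\partial\ol z_j$ at $p$. The bracket
$[L_j,L_k]$ lies in $T^{0,1}X$ and annihilates every $\ol z_l$, so it is zero.
For smooth $f$ put
\begin{equation}\label{e-hat}
\hat f=\sum_{|\alpha|\le K}\frac{(-\ol z)^\alpha}{\alpha!}L^\alpha f .
\end{equation}
When $L_j$ is applied the sum telescopes, leaving
$L_j\hat f=\sum_{|\alpha|=K}\frac{(-\ol z)^\alpha}{\alpha!}L^\alpha L_jf$.
Thus $\hat f$ is almost CR. If all $L_jf$ vanish at $p$, then
$\hat f=f+O(|x|^2)$. So we may take
$\zeta=(\hat z_1,\ldots,\hat z_{n-1},\hat\theta)$.

The real function $\varphi=\operatorname{Im}\zeta_n$ is $O(|x|^2)$. By Taylor's
formula,
\[
\varphi=H(z)+\operatorname{Re}Q(z,\theta)+O(|x|^3),\qquad
H(z)=\sum_{j,k}\varphi_{z_j\ol z_k}(0)z_j\ol z_k ,
\]
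where $Q$ is a homogeneous quadratic polynomial in $z_1,\ldots,z_{n-1},\theta$
with complex coefficients. Let $U$ be a section of $T^{1,0}X$ with
$U(p)=\sum\xi_j\,\partial/\partial z_j$. Both $\ol U\zeta_n$ and its conjugate
$U\ol\zeta_n$ are $O(|x|^2)$. Hence, by \eqref{e-levi}, at $p$ we have
\[
-i\langle U|U\rangle=[U,\ol U]\zeta_n=-\ol UU(\zeta_n-\ol\zeta_n)
=-2i\,\ol UU\varphi=-2iH(\xi).
\]
So $H$ is positive definite. The function $w=-i\zeta_n-Q(\zeta)+\zeta_n^2$ is
almost CR, vanishes at $p$, and has
$\operatorname{Re}w=H(z)+\theta^2+O(|x|^3)$.
\end{proof}

\section{Eigenfunction expansion}\label{s-eigen}

\subsection{Some standard facts}\label{s-facts}
Let $\Delta$ be a formally self-adjoint elliptic differential operator of order
two on $X$ with $(\Delta u|u)\ge\norm{u}^2$. Then $L^2(X)$ has an orthonormal
basis of smooth eigenfunctions of $\Delta$, whose eigenvalues tend to infinity.
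Moreover, the elliptic estimate and the Sobolev embedding $H^{2n}\subset C^1$,
valid because $2n>1+\frac12\dim X$, give
\begin{equation}\label{e-sob}
\norm{u}_{C^1}\le C\norm{\Delta^nu},\qquad u\in C^\infty(X).
\end{equation}
See \cite[Chapter III, \S2 and \S5]{LM89}.

We take $\Delta=1+\Box_b-T^2$. It is elliptic, since no nonzero real covector
annihilates $T$ and all the $D_j$. The symmetric operator $-iT$ commutes with
$\Delta$, so it can be diagonalized on each of the finite-dimensional
eigenspaces of $\Delta$. We obtain an orthonormal basis $(e_\nu)_{\nu\in\N}$ of
$L^2(X)$, consisting of smooth functions, with
\[
Te_\nu=i\mu_\nu e_\nu,\qquad \Box_be_\nu=\lambda_\nu e_\nu,\qquad
\Delta e_\nu=\kappa_\nu e_\nu,\qquad \kappa_\nu=1+\lambda_\nu+\mu_\nu^2 .
\]
Here $\mu_\nu\in\R$ and $\lambda_\nu=\norm{De_\nu}^2\ge0$. In particular,
$e_\nu$ is CR exactly when $\lambda_\nu=0$.

\subsection{Eigenfunctions with small eigenvalue}

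\begin{lemma}\label{l-gap}
There is a constant $M$ with the following property. Let $u\in C^\infty(X)$
satisfy $\norm{u}=1$, $Tu=i\mu u$ and $\Box_bu=\lambda u$ with
$0\le\lambda\le1$. Then $\mu\ge-M$. If $\lambda\ne0$, then also $\mu\le M$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $u$, $\lambda$ and $\mu$. Since
$\norm{Du}^2=\lambda\le1$, formulas \eqref{e-frame}--\eqref{e-rem} give
\[
0\le\sum_j\norm{D_j^*u}^2=\lambda+\sum_j([D_j,D_j^*]u|u)=(n-1)\mu+O(1).
\]
This is the lower bound.

Now let $\lambda>0$, and put $v_j=\lambda^{-1/2}D_ju$ and
$A^2=\sum_{j,k}\norm{D_kv_j}^2$. Then
\[
\sum_j\norm{v_j}^2=1,\qquad \sum_jD_j^*v_j=\lambda^{1/2}u,\qquad
\sum_jg_{jk}v_j=v_k .
\]
The brackets $[D_j,D_k]$ and $[T,D_j]$ are sections of $T^{0,1}X$, hence
combinations of the $D_l$. Applying them to $\lambda^{-1/2}u$, we get
\begin{equation}\label{e-brackets}
\norm{D_jv_k-D_kv_j}\le C,\qquad \norm{Tv_j-i\mu v_j}\le C .
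\end{equation}
Integrate by parts, use \eqref{e-comm}, and then estimate by \eqref{e-brackets}
and \eqref{e-rem}:
\begin{align*}
\lambda&=\sum_{j,k}(D_j^*v_j|D_k^*v_k)=\sum_{j,k}(D_kD_j^*v_j|v_k)\\
&=\sum_{j,k}(D_kv_j|D_jv_k)+\sum_{j,k}(-ig_{jk}Tv_j|v_k)
+\sum_{j,k}(R_{jk}v_j|v_k)\\
&=\big(A^2+O(A)\big)+\big(\mu+O(1)\big)+O(A+1).
\end{align*}
Thus $\mu\le1+C(A+1)-A^2$, and the right side is bounded above independently
of~$A$.
\end{proof}

\subsection{Approximation by CR functions of large weight}
Put
\[
G=\{\nu:\lambda_\nu=0,\ \mu_\nu>m_0\},
\]
and let $\mathcal H$ be the space of finite linear combinations of the $e_\nu$
with $\nu\in G$.

\begin{proposition}\label{p-approx}
There is a constant $C$ such that, for all $u\in C^\infty(X)$,
\[
\dist_{C^1}(u,\mathcal H):=\inf_{h\in\mathcal H}\norm{u-h}_{C^1}
\le C\Big(\norm{u}+\sum_j\norm{D_ju}_{C^{2n+1}}\Big).
\]
\end{proposition}

\begin{proof}
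Let $c_\nu=(u|e_\nu)$ and
$h_\ell=\sum_{\nu\in G,\,\nu\le\ell}c_\nu e_\nu\in\mathcal H$. By \eqref{e-sob}
and Parseval's identity,
\[
\dist_{C^1}(u,\mathcal H)^2\le C\lim_{\ell\to\infty}\norm{\Delta^n(u-h_\ell)}^2
=C\sum_{\nu\notin G}\kappa_\nu^{2n}|c_\nu|^2 .
\]
If $\nu\notin G$ and $\lambda_\nu\le1$, then $|\mu_\nu|\le\max(M,m_0)$ by
Lemma~\ref{l-gap}, so $\kappa_\nu\le C$. These indices contribute at most
$C\norm{u}^2$ to the sum. The indices with $\lambda_\nu>1$ contribute at most
\[
\sum_\nu\kappa_\nu^{2n}\lambda_\nu^2|c_\nu|^2=\norm{\Delta^n\Box_bu}^2
=\Big\lVert\sum_j\Delta^nD_j^*(D_ju)\Big\rVert^2 .
\]
Since $\Delta^nD_j^*$ has order $2n+1$, the proposition follows.
\end{proof}

\section{Equivariant embedding of CR manifolds}\label{s-embed}

\subsection{Separation of points and tangent vectors}

\begin{lemma}\label{l-sep}
Let $p\in X$.
\begin{enumerate}
\item For every $q\ne p$ there is $\nu\in G$ with $e_\nu(p)\ne e_\nu(q)$.
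\item For every nonzero $V\in T_pX$ there is $\nu\in G$ with $Ve_\nu\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=2n+1$ and apply Lemma~\ref{l-local} at $p$ with $K=3s+3$. Take a smooth
cut-off function $\chi$, equal to $1$ near $p$ and compactly supported in a
neighborhood on which that lemma holds. For
$a\in\{1,\zeta_1,\ldots,\zeta_n\}$ and $t\ge1$, put
\[
u_t=\chi\,a\,e^{-tw}\in C^\infty(X).
\]
As $t\to\infty$, the functions $u_t$ stay uniformly bounded and tend to zero at
every point other than $p$. Hence $\norm{u_t}\to0$. Next,
\[
D_ju_t=\big(D_j(\chi a)-t\,\chi a\,D_jw\big)e^{-tw}.
\]
The smooth functions $D_j(\chi a)$ and $\chi aD_jw$ are $O(|x|^K)$, so their
derivatives of order at most $s$ are $O(|x|^{K-s})$. Each derivative falling on
the exponential costs at most one factor of $t$. Therefore
\[
\norm{D_ju_t}_{C^s}\le C\,t^{s+1}\sup_x|x|^{K-s}e^{-ct|x|^2}
\le C\,t^{s+1-(K-s)/2}=C\,t^{-1/2}.
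\]
By Proposition~\ref{p-approx} there are $h_t\in\mathcal H$ with
$\norm{u_t-h_t}_{C^1}\to0$.

For (1) take $a=1$. Then $u_t(p)=1$ and $u_t(q)\to0$, so $h_t(p)\ne h_t(q)$ for
large $t$. For (2), note that $d\zeta=(dz,d\theta)$ at $p$, so we can choose
$a=\zeta_k$ with $Va\ne0$. Since $a(p)=w(p)=0$, we have $Vu_t=Va$ for all $t$,
and so $Vh_t\ne0$ for large $t$. In each case one of the $e_\nu$ occurring in
$h_t$ has the required property.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{t-flow}]
Let $F_\ell=(e_\nu)_{\nu\in G,\,\nu\le\ell}$. The open sets
$\{V:dF_\ell(V)\ne0\}$ increase with $\ell$, and by Lemma~\ref{l-sep}(2) they
cover the compact unit sphere bundle of $TX$. So some $F_{\ell_0}$ is an
immersion. Immersions are locally injective, so the diagonal of $X\times X$ has
an open neighborhood $W$ such that $F_{\ell_0}(p)\ne F_{\ell_0}(q)$ whenever
$(p,q)\in W$ and $p\ne q$. By Lemma~\ref{l-sep}(1), the increasing open sets
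$\{(p,q):F_\ell(p)\ne F_\ell(q)\}$ cover the compact set $(X\times X)\setminus W$.
Hence for large $\ell\ge\ell_0$ the map $\Phi=F_\ell:X\to\C^N$ is an injective
immersion, and so an embedding.

By the definition of $G$, the components of $\Phi$ are CR and satisfy
$T\Phi_j=im_j\Phi_j$ with $m_j>m_0$. In particular
$d\Phi(T^{1,0}X)\subset T^{1,0}\C^N\cap\C T\Phi(X)$. At each point the space on
the right meets its conjugate only in zero, inside a space of dimension $2n-1$.
Its dimension is therefore at most $n-1$, and the inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Apply Theorem~\ref{t-flow} to the generator $T$ of the action, and take $\Phi$
as just constructed. Integrating $T\Phi_j=im_j\Phi_j$ along the orbits gives
$\Phi_j(e^{i\theta}\circ x)=e^{im_j\theta}\Phi_j(x)$. Since $\Phi_j$ is not
identically zero, taking $\theta=2\pi$ shows that $m_j$ is an integer.
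\end{proof}

\end{document}
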